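# Classification of the unconditionally convergent frugal splittings with minimal lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryu proved that Douglas–Rachford is the only frugal resolvent splitting with minimal lifting that converges for every pair of maximally monotone operators. He left the classification for more operators open, and it has been solved only under the extra assumption that the iteration map is averaged. We solve it without that assumption, for any number of operators and in every dimension at least two. Cocoercive forward terms are allowed, in dimension at least four if there are several. Every convergent splitting is nonexpansive in one explicit norm, but already for three operators some are not averaged. We also determine the minimal lifting without frugality, and with monotone Lipschitz forward terms.

## 1. Introduction

Fix a real Hilbert space $\mathcal H\ne\{0\}$, integers $n\ge2$ and $m\ge0$, and constants $\beta_1,\dots,\beta_m>0$. An *instance* is a problem

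$$0\in\sum_{i=1}^nA_ix+\sum_{j=1}^mB_jx,\tag{1}$$

where $A_i$ is maximally monotone and $B_j:\mathcal H\to\mathcal H$ is $\beta_j$-cocoercive.

A *splitting with lifting $\ell$* is a fixed finite sequence of operations that computes $Tz\in\mathcal H^\ell$ and $\sigma z\in\mathcal H$ from $z\in\mathcal H^\ell$. Each operation is a linear combination with fixed real coefficients, a resolvent $J_{\gamma A_i}$ with fixed $\gamma>0$, or an evaluation of some $B_j$. For every instance, $T$ must have a fixed point exactly when (1) is solvable, and $\sigma$ must map fixed points to solutions.

The splitting is *frugal* if it uses each operator exactly once. It *converges unconditionally* if $T^kz$ converges weakly to a fixed point for every solvable instance and every $z$.

### Previous results

Ryu [18] introduced these notions. For $n=2$, $m=0$ and $\dim\mathcal H\ge2$, he showed that Douglas–Rachford is the only unconditionally convergent frugal splitting with lifting 1. He also showed that three operators need lifting 2, even without frugality. Malitsky and Tam [14] proved that the minimal lifting of frugal splittings is $n-1$; see [15] for forward steps.

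Large convergent families with lifting $n-1$ were built in [3, 5, 9, 12, 19]. The strongest classification is due to Åkerman, Chenchene, Giselsson and Naldi [1]. They determine all *averaged* frugal splittings with lifting $n-1$, assuming $\dim\mathcal H\ge2n+m-1$ when $m>0$. They describe this as the "first, yet partial, answer" to Ryu's open problem of characterizing the unconditionally convergent ones.

### New results

- Theorem 1 classifies the unconditionally convergent frugal splittings with lifting $n-1$, with no assumption on why they converge. Theorem 2 reduces its boundary case to a finite semidefinite test.
- Theorem 3 gives the answer for three operators in closed form. It contains convergent methods outside the family of [1].
- Theorem 4 shows that with monotone Lipschitz forward terms, convergent frugal splittings have minimal lifting exactly $n$.
- Theorem 5 removes frugality from the lower bound of [14].

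We do not classify splittings with larger lifting. As in [18], dimension one is excluded. For $m\ge2$ in dimensions two and three, we prove that our conditions are sufficient but not that they are all necessary.

### Method

Our starting point is the key idea of Aragón-Artacho, Campoy and López-Pastor [3]. A cocoercive operator that is evaluated at one copy $x_i$ of the variable and fed into another copy $x_j$ becomes monotone once the Laplacian term $\|x_i-x_j\|^2/(4\beta)$ is added. They use this to construct methods from a triangular sweep and a Laplacian update.

We write that idea as an exact energy identity and prove its converse: every convergent method has a symmetric, possibly signed, Laplacian update and pays this term in full. If it falls short, we use its own Laplacian to distribute the deficit over all operators, which produces a growing orbit.

Rotations appear as counterexamples already in [18]. We also borrow the half-plane property and Rayleigh inequalities from the theory of stable polynomials [2, 8, 10], facial reduction [7], and rank reduction [17].

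## 2. Statements

Real matrices act blockwise on powers of $\mathcal H$ and of its complexification $\mathcal H_{\mathbb C}$. We write $\mathbf 1$ for the all-ones vector, $N=n+m$, and $\mathcal Z=\{v\in\mathcal H^n:\sum_iv_i=0\}$.

The following normal form is essentially from [1]. Section 3 proves it for a fixed space $\mathcal H$.

**Proposition.** *Up to an invertible linear change of state, the frugal splittings with lifting $n-1$ are exactly the iterations on $\mathcal Z$ of the form*

$$a+Sx+Hb=v,\quad a_i\in A_ix_i,\quad b_j=B_j(k_j^\top x),\qquad Tv=v-Wx.\tag{2}$$

*Here $H$ has columns $h_j$, $K$ has rows $k_j^\top$,*

$$\ker W=\ker W^\top=\mathbb R\mathbf 1,\qquad \mathbf 1^\top S\mathbf 1=0,\qquad \mathbf 1^\top h_j=\mathbf 1^\top k_j=1,$$

*and the $N\times N$ matrix*

$$G=\begin{pmatrix}S&H\\-K&\operatorname{diag}\beta\end{pmatrix}$$

*is lower triangular with positive diagonal when the operators are listed in order of evaluation.*

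The stepsize for $A_i$ is $1/S_{ii}$. Put $\widehat W=\operatorname{diag}(W,0)\in\mathbb R^{N\times N}$, $E=G-\frac12\widehat W$, and

$$Q=S+S^\top-W-\sum_{j=1}^m\frac{(h_j-k_j)(h_j-k_j)^\top}{2\beta_j}.$$

For example, the method of [3] with graphs $\mathcal G,\mathcal G',\mathcal G''$, stepsize $\gamma$ and relaxation $\theta$ has

$$\gamma Q=2\operatorname{Lap}\mathcal G-\theta\operatorname{Lap}\mathcal G'-\tfrac{\gamma}{2\beta}\operatorname{Lap}\mathcal G''.$$

A *resonance in $\mathcal H$* is a pair $\omega\in\mathbb R$, $\xi\in\mathcal H_{\mathbb C}^N\setminus\{0\}$ such that $\eta=-(E+\mathrm i\omega\widehat W)\xi$ satisfies

$$\langle\operatorname{Re}(c\xi_l),\operatorname{Re}(c\eta_l)\rangle=0\qquad(l=1,\dots,N;\ \ c=1,\ \mathrm i,\ 1+\mathrm i).\tag{3}$$

These are $3N$ polynomial equations that do not involve the operators. The left side is a real quadratic form in $c$, so (3) then holds for all $c\in\mathbb C$.

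**Theorem 1 (classification).** *Let $\dim\mathcal H\ge2$, and let $\dim\mathcal H\ge4$ if $m\ge2$. The splitting (2) converges unconditionally if and only if*

- **(a)** *$W=W^\top\succeq0$,*
- **(b)** *$Q\succeq0$, and*
- **(c)** *there is no resonance in $\mathcal H$.*

*If (a) or (b) fails, some solvable instance has an unbounded orbit. If (a) and (b) hold and $\operatorname{rank}Q=n-1$, then (c) holds. Sufficiency holds in every dimension.*

The averaged family of [1] consists of the splittings satisfying (a), (b) and $\operatorname{rank}Q=n-1$.

To decide (c) in general, call a real diagonal matrix $D$ a *cut* for a subspace $U\subseteq\mathbb R^N$ if, on $U$,

- the bilinear form $u^\top D\widehat Wu'$ is symmetric, and
- the quadratic form $u^\top DEu$ is positive semidefinite and not identically zero.

Finding a cut is a semidefinite feasibility problem.

**Theorem 2 (finite test).** *Assume (a) and (b). Start from $U=\ker(E+E^\top)$. While $U$ has a cut $D$, replace $U$ by $\{u\in U:u^\top DEu=0\}$. This stops after at most $n$ cuts.*

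*If the final $U$ is $\{0\}$, there is no resonance in any $\mathcal H$. Otherwise there is a resonance whenever $\dim\mathcal H\ge2\lfloor\sqrt N\rfloor$.*

**Theorem 3 (three operators).** *Let $n=3$, $m=0$ and $\dim\mathcal H\ge2$. Up to relabelling and change of state, the unconditionally convergent frugal splittings with lifting 2 are exactly*

$$x_i=J_{\gamma_iA_i}\Big(\gamma_i\big(v_i+\sum_{j<i}p_{ji}x_j\big)\Big),\qquad Tv=v-Wx,$$

*with the following parameters. The matrices $W,Q$ are symmetric positive semidefinite, $\ker W=\mathbb R\mathbf 1$ and $Q\mathbf 1=0$. With $P=W+Q$, we have $\gamma_i=2/P_{ii}$ and $p_{ij}=-P_{ij}$. Finally, either $\operatorname{rank}Q=2$, or $Q=qq^\top$ and $t=(p_{23}q_1,\ p_{13}q_2,\ p_{12}q_3)$ satisfies*

$$t_1t_2t_3(t_1-t_2+t_3)\ne0,\qquad t_1t_3(t_1-t_2)(t_2-t_3)\ge0.\tag{4}$$

**Theorem 4 (Lipschitz terms).** *Let $m\ge1$, $L>0$ and $\dim\mathcal H\ge4$. Let the $B_j$ range instead over all monotone $L$-Lipschitz maps. The least lifting of an unconditionally convergent frugal splitting is then $n$.*

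**Theorem 5 (no frugality).** *Every splitting has lifting at least $n-1$, however often it evaluates each operator.*

## 3. Normal form and energy identity

**Proof of the Proposition.** Expanding all linear combinations, a frugal splitting with lifting $n-1$ reads

$$a+Sx+Hb=Mz,\qquad y=Kx+Fb+Yz,\qquad Tz=z-Cz-Vx-Rb,$$

with $a_i\in A_ix_i$, $b_j=B_jy_j$, and the stated triangularity. We test it on four kinds of instances.

1. Let $A_i$ be the normal cone of $\{x_i\}$, and let $B_j\equiv b_j$. The instance is solvable iff all $x_i$ agree. A fixed point exists iff $Vx+Rb\in\operatorname{ran}C$. Taking $b=0$, the map $\mathbb R^n\to\mathbb R^{n-1}/\operatorname{ran}C$ induced by $V$ has kernel $\mathbb R\mathbf 1$. Hence $C=0$, $V$ is onto, and $\ker V=\mathbb R\mathbf 1$. Taking $x=0$ gives $R=0$.

2. Let $A_i\equiv a_i$ and $B_j\equiv b_j$. The instance is solvable iff $\sum a_i+\sum b_j=0$. A fixed point exists iff $a+Hb\in\operatorname{ran}M+\operatorname{ran}(S\mathbf 1)$. Hence this subspace is $\mathbf 1^\perp$, and $\mathbf 1^\top H=\mathbf 1^\top$.

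3. Let $A_i=\mathrm{Id}+u_i$ with $u\in\mathcal Z$, and let $B_j=0$. At a fixed point, $x=\mathbf 1c$ and $x+u+Sx=Mz$. Summing the rows gives $c=0$. Hence $\operatorname{ran}M=\mathbf 1^\perp$.

4. Choose $z,c,b$ arbitrarily, put $x=\mathbf 1c$, and define $a,y$ by the displayed equations. Start from the constant operators $a_i,b_j$. Changing $A_1$ to $a_1+\mathrm{Id}-c$ gives an instance with unique solution $c$. Changing instead $B_j$ to $b_j+(\mathrm{Id}-y_j)/\beta_j$ gives one with unique solution $y_j$. Both produce the same computation from $z$, and $z$ is fixed. So $c=\sigma z=y_j$. Hence $K\mathbf 1=\mathbf 1$, $F=0$ and $Y=0$.

Now put $v=Mz$ and $W=MV$.

Conversely, a fixed point of (2) has $x=\mathbf 1c$, and summing the rows shows that $c$ solves (1). A solution $c$ with operator values $a,b$ gives the fixed point $v=a+S\mathbf 1c+Hb$. ∎

Put $\mathcal A_i=A_i$ and $\mathcal A_{n+j}=B_j^{-1}-\beta_j\mathrm{Id}$. By Minty's theorem, $\mathcal A_{n+j}$ ranges over all maximally monotone operators as $B_j$ ranges over the $\beta_j$-cocoercive maps. With $\xi=(x,b)$ and $\eta=(a,\,Kx-(\operatorname{diag}\beta)b)$, and identifying $v$ with $(v,0)$, iteration (2) becomes

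$$\eta+G\xi=v,\qquad\eta_l\in\mathcal A_l\xi_l,\qquad Tv=v-\widehat W\xi.\tag{5}$$

By triangularity, $v$ determines $\xi$ and $\eta$ uniquely.

Assume (a), and give $\mathcal Z$ the Hilbert norm $\|v\|_*^2=\langle v,W^\dagger v\rangle$. If $\eta+G\xi=v\in\mathcal Z$, then

$$\|v\|_*^2-\|v-Wx\|_*^2=2\langle v,x\rangle-\langle x,Wx\rangle=2\sum_l\langle\xi_l,\eta_l\rangle+2\langle\xi,E\xi\rangle.\tag{6}$$

Completing the square as in [3] gives

$$2\langle\xi,E\xi\rangle=\langle x,Qx\rangle+2\sum_j\beta_j\Big\|b_j+\frac{(h_j-k_j)^\top x}{2\beta_j}\Big\|^2.\tag{7}$$

These identities apply to the difference of two evaluations of $T$. Thus (a) and (b) make $T$ nonexpansive in $\|\cdot\|_*$.

## 4. Necessity in Theorem 1

**Lemma 1.** *Let $s\in\mathbb C\setminus\{0\}$ with $\operatorname{Re}s\ge-\frac12$. Let $0\ne\xi\in\mathcal H_{\mathbb C}^N$ and $\eta=-(G+s\widehat W)\xi$. Suppose that*

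$$\langle\operatorname{Re}(c\xi_l),\operatorname{Re}(c\eta_l)\rangle\ge0\qquad\text{for all }l\text{ and all }c\in\mathbb C.$$

*Then some solvable instance has an orbit that does not converge weakly. If $\operatorname{Re}s>-\frac12$, it has an unbounded orbit.*

**Proof.** The set $\{(\operatorname{Re}(c\xi_l),\operatorname{Re}(c\eta_l)):c\in\mathbb C\}$ is a real linear subspace, so the hypothesis makes it monotone. Extend it to a maximally monotone operator $\mathcal A_l$. The resulting instance has the solution $0$.

Put $v=-s\widehat W\xi$ and $\lambda=1+1/s$. Then $\eta+G\xi=v$. By uniqueness in (5), the state $\operatorname{Re}(cv)$ produces $\operatorname{Re}(c\xi)$ for every $c$. Hence $v\ne0$, and

$$T\operatorname{Re}(cv)=\operatorname{Re}(c\lambda v).$$

The real and imaginary parts of $\lambda^kv$ are therefore orbits, and they lie in a finite-dimensional space. Finally $\lambda\ne1$ and $|\lambda|\ge1$, with $|\lambda|>1$ when $\operatorname{Re}s>-\frac12$. ∎

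Taking $s=-\frac12+\mathrm i\omega$ shows that (c) is necessary.

Suppose $2r\le\dim\mathcal H$. Choose orthonormal vectors $f_1,\dots,f_{2r}$ and embed $\mathbb C^r$ in $\mathcal H_{\mathbb C}$ by $\iota\zeta=\sum_p\zeta_p(f_{2p-1}-\mathrm if_{2p})$. This map is complex linear, and

$$\langle\operatorname{Re}(c\,\iota\zeta),\operatorname{Re}(c\,\iota\zeta')\rangle=|c|^2\operatorname{Re}(\zeta^*\zeta').\tag{8}$$

So Lemma 1 applies to $\xi\in(\mathbb C^r)^N$ whenever $\operatorname{Re}(\xi_l^*\eta_l)\ge0$ for all $l$.

**For the rest of this section, assume that $\dim\mathcal H\ge2$ and that all orbits of solvable instances are bounded.** We deduce (a) and (b).

**Lemma 2.** *$W$ is symmetric and positive semidefinite.*

**Proof.** Let $\chi(s,\alpha)=\det(S+sW+\operatorname{diag}\alpha)$. It has no zero with $s,\alpha_1,\dots,\alpha_n$ all in the open right half-plane. Indeed, a null vector $x$ would give $\xi=(x,0)$ with $\eta_i=\alpha_ix_i$ for $i\le n$, and Lemma 1 would produce an unbounded orbit.

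We use Hurwitz's theorem: on a connected open set, a locally uniform limit of zero-free holomorphic functions is zero-free or identically zero. As $t\to\infty$,

$$t^{-n}\chi(ts,t\alpha)\to\chi_0(s,\alpha):=\det(sW+\operatorname{diag}\alpha).$$

So $\chi_0$ is zero-free on the same set. Taking $s>0$ and $\alpha=\mathbf 1$ shows that $W$ has no negative eigenvalue. By homogeneity, $\chi_0$ is also zero-free when all variables lie in the open upper half-plane.

Fix $i\ne j$ and $\alpha\in\mathbb R^n$ such that $R=(W+\operatorname{diag}\alpha)^{-1}$ exists. Apply Hurwitz's theorem to $\chi_0(1+\mathrm i\varepsilon,\ \alpha+\mathrm i\varepsilon\mathbf 1+ye_i+y'e_j)$ as $\varepsilon\downarrow0$. The limit is a nonzero multiple of

$$(1+yR_{ii})(1+y'R_{jj})-yy'R_{ij}R_{ji},$$

which therefore has no zero with $\operatorname{Im}y,\operatorname{Im}y'>0$. If $R_{ij}R_{ji}=-\rho^2$ with $\rho>0$, then $1/y=-R_{ii}-\mathrm i\rho$ and $1/y'=-R_{jj}-\mathrm i\rho$ give such a zero. Hence $R_{ij}R_{ji}\ge0$.

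Let $C(\alpha)$ be the adjugate of $W+\operatorname{diag}\alpha$. By continuity, $C_{ij}C_{ji}\ge0$ on all of $\mathbb R^n$. Both factors are affine in each variable $\alpha_l$. A product $(f_1t+f_0)(g_1t+g_0)$ can be nonnegative for all real $t$ only if its discriminant $(f_1g_0-f_0g_1)^2$ vanishes. Thus

$$C_{ji}\,\partial_lC_{ij}=C_{ij}\,\partial_lC_{ji}\qquad\text{for all }l.$$

Since $\ker W=\ker W^\top=\mathbb R\mathbf 1$, the matrix $C(0)$ is a nonzero multiple of $\mathbf 1\mathbf 1^\top$. So near $0$ the ratio $C_{ij}/C_{ji}$ is constant and equal to 1. Hence $C(\alpha)$ is symmetric near $0$. Choosing a small $\alpha$ with $W+\operatorname{diag}\alpha$ invertible shows that $W$ is symmetric. ∎

The next lemma distributes a deficit in the total energy over the individual operators.

**Lemma 3.** *Let $2r\le\dim\mathcal H$, and let $B_j$ be $\beta_j$-cocoercive linear maps on $\mathbb R^r$. Define*

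$$\Phi X=(S-\tfrac12W)X+\sum_jh_jB_j(k_j^\top X).$$

*Then $\langle X,\Phi X\rangle\ge0$ for all $X\in(\mathbb R^r)^n$.*

**Proof.** Suppose $\langle X,\Phi X\rangle<0$. Let $u\in\mathbb R^n$ collect the first coordinates of the $X_i$, and put

$$L_u=\operatorname{diag}(u)W-\operatorname{diag}(Wu).$$

Symmetry of $W$ gives $\mathbf 1^\top L_u=0$. Since $L_{\mathbf 1}=W$, some minor of order $n-1$ is a nonzero polynomial in $u$. After a small perturbation of $X$, we may therefore assume $\operatorname{ran}L_u=\mathbf 1^\perp$.

Let $\kappa_i=\langle X_i,(\Phi X)_i\rangle$, and let $\bar\kappa<0$ be their mean. Choose $w\in\mathbb R^n$ with $L_uw=\kappa-\bar\kappa\mathbf 1$. For $\omega>0$, set

$$x_i=X_i+\frac{\mathrm i\,w_i}{\omega}e_1\in\mathbb C^r,\qquad b_j=B_j(k_j^\top x),\qquad s=-\frac12+\frac1\omega+\mathrm i\omega,$$

extending $B_j$ complex linearly. Let $\xi=(x,b)$ and $\eta=-(G+s\widehat W)\xi$.

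For $l>n$, cocoercivity gives $\operatorname{Re}(\xi_l^*\eta_l)\ge0$. For $i\le n$ we have $-\eta_i=(\Phi x)_i+(\omega^{-1}+\mathrm i\omega)(Wx)_i$, and

$$\operatorname{Re}\big(\mathrm i\omega\,x_i^*(Wx)_i\big)=-u_i(Ww)_i+w_i(Wu)_i=-(L_uw)_i.$$

Therefore, as $\omega\to\infty$,

$$-\operatorname{Re}(\xi_i^*\eta_i)\to\kappa_i-(L_uw)_i=\bar\kappa<0.$$

For large $\omega$, Lemma 1 gives an unbounded orbit, a contradiction. ∎

**Proof of (b).** Put $P_0=S+S^\top-W$. Lemma 3 with $r=1$ and $B_j=0$ gives $P_0\succeq0$, which settles $m=0$. Since $\mathbf 1^\top P_0\mathbf 1=0$, it also gives $P_0\mathbf 1=0$.

Fix $y\in\mathbb R^n$, and put $p_j=k_j^\top y$ and $q_j=h_j^\top y$. Then

$$\tfrac12y^\top Qy=\tfrac12y^\top P_0y-\sum_j\frac{(p_j-q_j)^2}{4\beta_j}.$$

If $m=1$, take $r=1$, $B_1=\mathrm{Id}/\beta_1$ and $X=y-\frac12(p_1+q_1)\mathbf 1$. Then $\langle X,\Phi X\rangle=\frac12y^\top Qy$.

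If $m\ge2$, take $r=2$ and $X_i=(y_i,t)$. Let $\beta_jB_j$ be the orthogonal projection onto the line spanned by $\nu_j=\big(1,-(p_j+q_j)/(2t)\big)$. Since $k_j^\top X=(p_j,t)$ and $h_j^\top X=(q_j,t)$,

$$\langle h_j^\top X,B_j(k_j^\top X)\rangle=-\frac{(p_j-q_j)^2}{4\beta_j\|\nu_j\|^2}.$$

So $\langle X,\Phi X\rangle\to\frac12y^\top Qy$ as $t\to\infty$.

In both cases Lemma 3 gives $y^\top Qy\ge0$. ∎

## 5. Sufficiency in Theorem 1

Assume (a) and (b), and take an orbit of any solvable instance. We show that it converges weakly to a fixed point unless there is a resonance in $\mathcal H$.

Subtract from the variables in (5) their values at a fixed point, and call the differences $v^k,\xi^k,\eta^k$. They satisfy

$$\eta^k+G\xi^k=v^k,\qquad v^{k+1}=v^k-\widehat W\xi^k.\tag{9}$$

**Step 1: monotonicity becomes tight.** By (6) and (7), the sequences $\|v^k\|_*$ and $\|v^{k+p}-v^k\|_*$, for fixed $p$, are nonincreasing. So they converge, and every nonnegative term on the right of (6) tends to zero:

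$$\langle\xi_l^k,\eta_l^k\rangle\to0,\qquad\langle\xi_l^{k+p}-\xi_l^k,\ \eta_l^{k+p}-\eta_l^k\rangle\to0.$$

Expanding gives $\langle\xi_l^{k+p},\eta_l^{k+q}\rangle+\langle\xi_l^{k+q},\eta_l^{k+p}\rangle\to0$ for fixed $p,q$. Hence, for any finitely many real numbers $c_p$,

$$\Big\langle\sum_pc_p\xi_l^{k+p},\ \sum_pc_p\eta_l^{k+p}\Big\rangle\to0.\tag{10}$$

**Step 2: a spectral measure.** By polarization, $g(p)=\lim_k\langle v^k,v^{k+p}\rangle_*$ exists for all $p\in\mathbb Z$. It is a positive definite sequence, since its Toeplitz matrices are limits of Gram matrices. Herglotz's theorem gives a finite positive measure $\mu$ on the unit circle such that

$$\lim_k\Big\|\sum_p\pi_pv^{k+p}\Big\|_*^2=\int|\pi|^2\,d\mu\tag{11}$$

for every complex polynomial $\pi(\zeta)=\sum_p\pi_p\zeta^p$.

If $\operatorname{supp}\mu\subseteq\{1\}$, then $\pi=\zeta-1$ gives $v^{k+1}-v^k\to0$. An orbit of a nonexpansive map with a fixed point converges weakly to a fixed point if its steps tend to zero [16]. So we are done in this case.

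**Step 3: extracting a resonance.** Otherwise choose $\lambda\in\operatorname{supp}\mu$ with $\lambda\ne1$. For $0<\varepsilon<1$ there is a polynomial $\pi$ with

$$\int|\pi|^2d\mu=1,\qquad\int|(\zeta-\lambda)\pi|^2d\mu<\varepsilon^2.$$

To obtain it, approximate in $L^2(\mu)$ the normalized indicator of a short arc around $\lambda$ by a trigonometric polynomial, and multiply by a power of $\zeta$.

Put $(\tilde v,\tilde\xi,\tilde\eta)=\sum_p\pi_p(v^{k+p},\xi^{k+p},\eta^{k+p})$. For large $k$, equations (9)–(11) give

$$\tilde\eta+G\tilde\xi=\tilde v,\qquad\tfrac12\le\|\tilde v\|_*\le2,\qquad\|(\lambda-1)\tilde v+\widehat W\tilde\xi\|_*\le\varepsilon,$$

$$|\langle\operatorname{Re}(c\tilde\xi_l),\operatorname{Re}(c\tilde\eta_l)\rangle|\le\varepsilon\qquad(c=1,\ \mathrm i,\ 1+\mathrm i).$$

The vector $\tilde\xi$ is bounded independently of $\varepsilon$. Indeed, let $(v',\xi')$ be the real or the imaginary part of $(\tilde v,\tilde\xi)$. Then

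$$G_{ll}\|\xi_l'\|^2\le\|\xi_l'\|\,\Big\|v_l'-\sum_{l'\ne l}G_{ll'}\xi_{l'}'\Big\|+1.$$

The sum involves only operators evaluated before $l$, so the bound follows by induction.

The real and imaginary parts of the components of $\tilde v$ and $\tilde\xi$ span a space of dimension at most $\min(4N,\dim\mathcal H)$. Map it by a linear isometry into one fixed subspace of $\mathcal H$ of that dimension. This preserves all the relations above.

We can now pass to a convergent subsequence as $\varepsilon\to0$. The limit satisfies (3), $\eta+G\xi=v$, and

$$0\ne v=-s\widehat W\xi,\qquad s=\frac1{\lambda-1}.$$

Since $|\lambda|=1$, we have $s=-\frac12+\mathrm i\omega$ with $\omega$ real. Thus $(\omega,\xi)$ is a resonance. ∎

The assertion about $\operatorname{rank}Q=n-1$ is proved in the next section.

## 6. The boundary case

**Proof of Theorem 2.** By (7), $E+E^\top\succeq0$ and its kernel has dimension $\dim\ker Q\le n$. Each cut replaces $U$ by a proper subspace, so there are at most $n$ cuts.

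Let $\xi=p+\mathrm iq$ be a resonance. Add (3) for $c=1$ and $c=\mathrm i$, multiply by $D_{ll}$, and sum over $l$:

$$\langle p,DEp\rangle+\langle q,DEq\rangle=\omega\big(\langle p,D\widehat Wq\rangle-\langle q,D\widehat Wp\rangle\big).$$

Taking $D=I$ shows that $p,q\in U\otimes\mathcal H$ for the initial $U$. If $p,q\in U\otimes\mathcal H$ and $D$ is a cut for $U$, the right side vanishes. Then $p$ and $q$ belong to the next subspace as well. So the final $U$ is nonzero.

Conversely, suppose the final $U$ is nonzero, and let the columns of $\Lambda$ be a basis of it. Consider the vectors

$$\operatorname{diag}\big(E\Lambda X\Lambda^\top+\widehat W\Lambda\Omega\Lambda^\top\big)\in\mathbb R^N,\qquad X\succ0,\quad\Omega^\top=-\Omega.$$

They form a convex set that is open in its linear span. If it omitted $0$, separation would give a diagonal $D$ with

$$\operatorname{tr}(\Lambda^\top DE\Lambda X)+\operatorname{tr}(\Lambda^\top D\widehat W\Lambda\Omega)>0\qquad\text{for all such }X,\Omega.$$

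This says exactly that $D$ is a cut, and there is none. So some pair $(X,\Omega)$ gives $0$.

For large $\omega$, the Hermitian matrix $Z=X-\mathrm i\Omega/\omega$ is positive definite and satisfies

$$\operatorname{Re}\operatorname{diag}\big((E+\mathrm i\omega\widehat W)\Lambda Z\Lambda^\top\big)=0.\tag{12}$$

Fix such an $\omega$. The sum of the $N$ equations (12) holds for every Hermitian $Z$, because $\Lambda^\top E\Lambda$ is skew and $\widehat W$ is symmetric. Thus (12) and $\operatorname{tr}Z=1$ impose at most $N$ independent real equations.

Take an extreme point of the nonempty compact set of their positive semidefinite solutions, and let $r$ be its rank. The Hermitian matrices supported on its range form a real space of dimension $r^2$. If $r^2>N$, it could be perturbed in two opposite directions within the set. Hence $r\le\lfloor\sqrt N\rfloor$.

Write $\Lambda Z\Lambda^\top=\Xi\,\Xi^*$ with $\Xi\in\mathbb C^{N\times r}$, and let $\xi_l$ be the rows of $\Xi$. Then (12) says $\operatorname{Re}(\xi_l^*\eta_l)=0$ for all $l$. By (8), this gives a resonance whenever $\dim\mathcal H\ge2r$. ∎

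**End of the proof of Theorem 1.** Assume (a) and (b). Since $\mathbf 1^\top Q\mathbf 1=0$, we have $Q\mathbf 1=0$. If $\operatorname{rank}Q=n-1$, then (7) shows that the initial $U$ is spanned by $u=(\mathbf 1,0)$. The first operator evaluated is some $A_i$, because every $k_j$ is nonzero. For this index, $u_i(Eu)_i=S_{ii}>0$. So $D=e_ie_i^\top$ cuts $U$ to $\{0\}$, and (c) holds. ∎

**Proof of Theorem 3.** Label the operators in order of evaluation. Then $S$ is lower triangular and $S+S^\top=P$, so (a) and (b) give the stated form. The case $\operatorname{rank}Q=2$ is covered by Theorem 1.

Let $Q=qq^\top$. Since $2\lfloor\sqrt3\rfloor=2$, the test of Theorem 2 is exact. On $U=q^\perp$ we have $2Eu=(S-S^\top)u$, and hence

$$2u^\top\operatorname{diag}(d)Eu=\sum_{i<j}p_{ij}(d_i-d_j)u_iu_j.\tag{13}$$

Call $u\ne0$ *null* if the right side vanishes for all $d$, that is, if

$$p_{12}u_1u_2=-p_{13}u_1u_3=p_{23}u_2u_3.$$

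If some $p_{ij}=0$, every nonzero vector in $\operatorname{span}(e_i,e_j)$ is null, and one of them lies in $U$. Otherwise the null vectors are the nonzero multiples of $e_1,e_2,e_3$ and $(p_{23},-p_{13},p_{12})$. So $U$ contains a null vector exactly when the first condition in (4) fails. Such a vector, multiplied by a unit vector of $\mathcal H$, is a resonance with $\omega=0$.

Now assume the first condition in (4). Every line in $U$ then has a cut, so the test ends at $\{0\}$ iff the plane $U$ has a cut.

Write $U=\operatorname{span}(\mathbf 1,y)$. For $D=\operatorname{diag}d$, the symmetry requirement is $d^\top Wy=0$. As $Wy=Py$, this is equivalent to $Pd\in\mathbb Rq$. Using $q_1+q_2+q_3=0$, one computes

$$Pt=\tau q,\qquad\tau=p_{12}p_{13}+p_{12}p_{23}+p_{13}p_{23}=P_{11}P_{22}-P_{12}^2>0.$$

So the admissible $d$ form the plane $\operatorname{span}(\mathbf 1,t)$. The vector $d=\mathbf 1$ contributes nothing to (13). For $d=t$, substituting $u_2=-(q_1u_1+q_3u_3)/q_2$ cancels the mixed term and leaves

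$$-\frac1{q_2}\Big(p_{12}q_1(t_1-t_2)\,u_1^2+p_{23}q_3(t_2-t_3)\,u_3^2\Big).$$

This form is nonzero, since $t\notin\mathbb R\mathbf 1$. It or its negative is positive semidefinite exactly when the second condition in (4) holds. ∎

**Example: convergent but not averaged.** Take all $p_{ij}=1$ and $q=(1,-\frac12,-\frac12)$. Then (4) holds, so the following splitting converges unconditionally on every Hilbert space:

$$x_1=J_{A_1}v_1,\qquad x_2=J_{A_2}(v_2+x_1),\qquad x_3=J_{A_3}(v_3+x_1+x_2),$$

$$Tv=v-\frac14\begin{pmatrix}4&-2&-2\\-2&7&-5\\-2&-5&7\end{pmatrix}x,\qquad v_1+v_2+v_3=0.$$

Let $\dim\mathcal H\ge2$. Suppose that for some $\vartheta<1$, every instance made $T$ a $\vartheta$-averaged map in some equivalent Hilbert norm. Replacing $W$ by $(1+\varepsilon)W$ would then preserve unconditional convergence for small $\varepsilon>0$. But this replaces $Q$ by $qq^\top-\varepsilon W$, which violates (b).

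**Corollary (uniqueness of Davis–Yin).** *For $n=2$, $m=1$ and $\dim\mathcal H\ge2$, the only unconditionally convergent frugal splittings with lifting 1, up to relabelling and change of state, are the Davis–Yin methods [13] with $0<\theta<2-\gamma/(2\beta)$.*

**Proof.** Triangularity forces $k_1=e_1$ and $h_1=e_2$. The condition $Q\mathbf 1=0$ forces a common stepsize $\gamma$. So the method is Davis–Yin. With $\Delta=(e_1-e_2)(e_1-e_2)^\top$, it has $\gamma W=\theta\Delta$ and $\gamma Q=(2-\theta-\gamma/(2\beta))\Delta$.

It remains to exclude $Q=0$. In that case $U=\{(x_1,x_2,b):2\beta b=x_1-x_2\}$. Symmetry forces $D_{11}=D_{22}$, and then $u^\top DEu$ is a multiple of $x_1^2-x_2^2$. So there is no cut, and Theorem 2 gives a resonance. ∎

## 7. Two exact bounds on lifting

**Proof of Theorem 5.** Take $B_j=0$. Let $\mathbb F$ be the countable field generated by the coefficients and stepsizes of a splitting with lifting $\ell$. Choose reals such that $1,c,a_1,\dots,a_{n-1}$ are linearly independent over $\mathbb F$, and put $a_n=-\sum_{i<n}a_i$.

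Choose rationals $t_k^-\uparrow c$ and $t_k^+\downarrow c$. Let $\varphi_i$ be a nondecreasing staircase function on $\mathbb R$ with jumps at the $t_k^\pm$ and rational levels, continuous at $c$ with $\varphi_i(c)=a_i$. Fill in the jumps to make it maximally monotone. Every point of its graph other than $(c,a_i)$ has a rational coordinate. Since $a_i$ is irrational, $\varphi_i<a_i$ to the left of $c$ and $\varphi_i>a_i$ to the right.

Fix a unit vector $e$, call $\langle x,e\rangle$ the *height* of $x$, and put $A_ix=\varphi_i(\langle x,e\rangle)e$. The solutions are the points of height $c$. Let $z$ be a fixed point. Let $\mathcal V\subset\mathbb R$ be the $\mathbb F$-span of $1$, $c$ and the heights of $z_1,\dots,z_\ell$.

Every vector computed from $z$ has height in $\mathcal V$. Indeed, a resolvent with input height $y\in\mathcal V$ returns a height $t$ with $t+\gamma a=y$ and $a\in\varphi_i(t)$. Either $t\in\mathbb Q\cup\{c\}$ or $a\in\mathbb Q$, and in both cases $t\in\mathcal V$.

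For each $i$, some call to a resolvent of $A_i$ returns height $c$. Otherwise, choose $k$ so that none of these finitely many calls returns a height in $[t_k^-,t_k^+]$. Raise $\varphi_i$ on this interval to its level just right of $t_k^+$, again filling the jump. The computation from $z$ is unchanged, so $z$ is still fixed. But $\sigma z$, which has height $c$, is no longer a solution, a contradiction.

A call returning height $c$ gives $a_i=(y-c)/\gamma\in\mathcal V$. Hence $n+1\le\dim_{\mathbb F}\mathcal V\le\ell+2$. ∎

**Proof of Theorem 4.** *Lower bound.* By Theorem 5, it suffices to exclude lifting $n-1$. The class contains all $1/L$-cocoercive maps. So a convergent frugal splitting with lifting $n-1$ has the form (2), and $W$ is symmetric by Lemma 2.

On $\mathbb R^2$, take $B_1(\zeta_1,\zeta_2)=L(-\zeta_2,\zeta_1)$ and $B_j=0$ for $j>1$. For $X_i=(y_i,t)$,

$$\langle X,\Phi X\rangle=\tfrac12y^\top P_0y+Lt\,(k_1-h_1)^\top y.$$

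By triangularity, $h_1$ and $k_1$ have disjoint supports, so $h_1\ne k_1$. The expression is therefore negative for some $y$ and $t$.

Run the construction in Lemma 3. It uses cocoercivity only to obtain admissible forward operators in Lemma 1. Here we use the $B_j$ themselves, acting on $\mathbb C^2\cong\mathbb R^4\subseteq\mathcal H$ and extended by zero on the orthogonal complement. They are monotone and $L$-Lipschitz, and the construction gives an unbounded orbit.

*Upper bound.* We add a correction of the kind used in [11] to the parallel method in [3]. Scale all operators by $1/(4mL)$, so that $B=\sum_jB_j$ is $\frac14$-Lipschitz. Put $\nu=n-1$. On the state $(z_2,\dots,z_n,g)$, iterate

$$x_1=J_{A_1/\nu}\Big(\tfrac1\nu\big(\textstyle\sum_iz_i-g\big)\Big),\qquad g^+=Bx_1,$$

$$x_i=J_{A_i}\big(2x_1-z_i-\tfrac1\nu(g^+-g)\big),\qquad z_i^+=z_i+x_i-x_1\qquad(i\ge2).$$

Let $a_i\in A_ix_i$ be the values produced by the resolvents. Put $r=z^+-z$ and $\delta=\|g^+-g\|$. Then $\sum_ia_i+g^+=-\sum_ir_i$. The fixed points are exactly the states $z_i=c-a_i$, $g=Bc$ with $a_i\in A_ic$ and $\sum_ia_i+Bc=0$. So this is a frugal splitting with lifting $n$ and output $x_1$.

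Subtract from all variables their values at a fixed point. Monotonicity gives

$$0\le\sum_{i=1}^n\langle a_i,x_i\rangle+\langle g^+,x_1\rangle=\sum_{i\ge2}\langle a_i-x_1,r_i\rangle\le-\langle z,r\rangle-\|r\|^2+\delta\|r\|.$$

Hence $\|z^+\|^2\le\|z\|^2-\frac12\|r\|^2+2\delta^2$. Since resolvents are nonexpansive, $\delta^+\le\frac14(\|r\|+\delta)$ and $\|g^+\|\le\frac14(\|z\|+\|g\|)$. Therefore

$$\|z^+\|^2+3(\delta^+)^2\le\|z\|^2+3\delta^2-\tfrac18\|r\|^2-\tfrac58\delta^2.$$

So all variables are bounded, $r\to0$ and $\delta\to0$. Moreover, the distance from $z^k$ to the $z$-part of any fixed point converges.

We use the following fact [6]. Suppose $(y_l^k,w_l^k)$ lie in the graphs of finitely many maximally monotone operators, with $y_l^k\rightharpoonup y$, $w_l^k\rightharpoonup w_l$, $y_l^k-y_{l'}^k\to0$ and $\sum_lw_l^k\to0$. Then each $(y,w_l)$ lies in the corresponding graph.

Applied to $A_1,\dots,A_n,B$, this shows that every weak cluster point of the states is a fixed point. By Opial's lemma [16], $z^k$ converges weakly. A fixed point is determined by its $z$-part, because $\sum_iz_i\in(\nu\,\mathrm{Id}+A_1+B)c$. So $g^k$ converges weakly too. ∎

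For $n\ge3$, the methods of [4, 12] attain lifting $n-1$ by evaluating each Lipschitz term twice. Theorems 4 and 5 show that saving the second evaluation costs exactly one stored vector when $\dim\mathcal H\ge4$.
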